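\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the Coniveau of the Kernel of a Big Class:\\ a Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lie Fu's theorem that, under the Lefschetz standard conjecture, the classes of degree $k$ annihilated by a big class of dimension $k$ are supported on a divisor. It consists of one application of the Hodge--Riemann relations and a dimension count. The conjecture is needed only for the given variety, and only in degree $k$.
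\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. A subspace of $H^k(X,\Q)$ is \emph{supported} on a closed algebraic subset $Z$ if it restricts to zero on $X\setminus Z$. According to Grothendieck's generalized Hodge conjecture \cite{Gro69}, every sub-Hodge structure $L\subset H^k(X,\Q)$ with $L^{k,0}=0$ should be supported on a divisor.

Positivity is one source of such sub-Hodge structures. Let $\gamma\in H^{2n-2k}(X,\Q)$ be a \emph{big} class, so that a positive multiple of $\gamma$ is a power of an ample class plus an effective class (Definition \ref{big}). Put
$$L:=\Ker\left(\cup\gamma: H^k(X,\Q)\to H^{2n-k}(X,\Q)\right).$$
If there is no effective part, then $L=0$ by the hard Lefschetz theorem. In general $L$ need not vanish.

\medskip
\textbf{Example} (\textit{cf.} \cite[\S1]{Fu12})\textbf{.} Let $X$ be the blow-up of $\mathbf{P}^3$ at a point, $F$ the exceptional divisor, and $H$ the pull-back of a plane. As $2H-F$ is ample, $\gamma=[H]$ is big. Here $k=2$ and $L=\Q\cdot[F]$.

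\medskip
Building on an idea of Voisin \cite{Voi10}, Fu showed that one always has $L^{k,0}=0$. He then derived the predicted support of $L$ from the Lefschetz standard conjecture \cite[Theorem 1.2]{Fu12}. Our purpose is to give a simpler proof of that theorem. The proof also needs less of the conjecture.

\begin{thm}[= Theorem \ref{main}]\label{main0}
Let $X$ be a smooth projective variety of dimension $n$, let $0\leq k\leq n$, and let $\gamma\in H^{2n-2k}(X,\Q)$ be big. If the Lefschetz standard conjecture holds for $X$ in degree $k$, then $L$ is supported on a divisor of $X$.
\end{thm}

The only earlier proof we know of is Fu's, which constructs a correspondence whose image is exactly $L$. He embeds a Tate twist of $L$ in the cohomology of an auxiliary variety. Using the standard conjecture for both varieties, he then makes their polarizations algebraic, develops a calculus of adjoint correspondences, and shows that the orthogonal projector onto $L$ is algebraic.

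None of these constructions is needed here. We work instead modulo two subspaces $N\subset H^k(X,\Q)$ and $M\subset H^{2n-k}(X,\Q)$ which do not depend on $\gamma$. They are spanned by the classes that come, through algebraic correspondences, from cohomology of degree $k-2$. There are three steps:
\begin{itemize}
\item $N$ is supported on a divisor (Lemma \ref{support});
\item the map $H^k(X,\Q)/N\to H^{2n-k}(X,\Q)/M$ induced by $\gamma$ is surjective, by the Hodge--Riemann relations (Proposition \ref{surj});
\item the standard conjecture gives $\dim M\leq\dim N$, so this map is also injective, and $L\subset N$ (\S\ref{proofmain}).
\end{itemize}

The spaces $N$ and $M$ are steps of the coniveau filtration. Their description by correspondences, and their comparison under the standard conjecture, are well known; see Vial \cite[\S1.1]{Via13}, and Arapura--Kang \cite{AK07} for the functoriality of the filtration. The positivity argument in the second step is Voisin's \cite{Voi10}, and that step is a dual variant of \cite[Proposition 3.5]{Fu12}. What we add is the passage to the quotients and the dimension count, which replace \cite[\S\S4.2--4.3]{Fu12}. All three steps are proved in full below, without appeal to any result of these four papers.

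The paper is arranged as follows. In \S2 we recall the formalism of correspondences and define $N$ and $M$. In \S3 we prove the surjectivity statement, which is unconditional. In \S4 we recall the standard conjecture and deduce the theorem. The remarks of \S5 concern unconditional cases, a stronger conclusion, and motivated cycles.

\section{Generalities on Correspondences and Coniveau}

Varieties are irreducible and defined over $\C$. We write $H^j(X)$ for $H^j(X,\Q)$, which is zero for $j<0$. Tate twists are omitted, and cup product is often written as juxtaposition. We fix a smooth projective variety $X$ of dimension $n\geq1$ (for a point, $L=0$) and an integer $0\leq k\leq n$.

Let $Y$ and $Y'$ be smooth projective varieties. A linear map $\varphi:H^a(Y)\to H^b(Y')$ is \emph{algebraic} if
\begin{equation}\label{corr}
\varphi(\eta)=\pr_{Y'*}\left([\Gamma]\cup\pr_Y^*\eta\right)
\end{equation}
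for some algebraic cycle $\Gamma$ on $Y\times Y'$ with rational coefficients, of codimension $\dim Y+(b-a)/2$. The following maps are algebraic (\textit{cf.} \cite[\S16.1 and Chapter 19]{Ful98}, \cite[\S1.3]{Kle68}):
\begin{itemize}
\item the Gysin map $f_*$ of a morphism $f$, which is induced by the graph of $f$;
\item cup product with the class of a cycle, which is induced by the image of that cycle under the diagonal embedding;
\item any composition of algebraic maps.
\end{itemize}

\begin{defi}[The spaces $N$ and $M$]\label{NM}
With $Y$ running over all smooth projective varieties, of any dimension, let
\begin{itemize}
\item $N\subset H^k(X)$ be the sum of the images of all algebraic maps $H^{k-2}(Y)\to H^k(X)$;
\item $M\subset H^{2n-k}(X)$ be the sum of the images of all algebraic maps $H^{k-2}(Y)\to H^{2n-k}(X)$.
\end{itemize}
\end{defi}

Since algebraic maps compose, we have:

\medskip
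\noindent$(*)$ \emph{Every algebraic map $H^k(X)\to H^{2n-k}(X)$ sends $N$ into $M$, and every algebraic map $H^{2n-k}(X)\to H^k(X)$ sends $M$ into $N$.}

\begin{lemma}[Support]\label{support}
The space $N$ is supported on a divisor of $X$.
\end{lemma}
\begin{proof}
An algebraic map $\varphi:H^{k-2}(Y)\to H^k(X)$ is induced by a cycle $\Gamma$ of codimension $\dim Y+1$ in $Y\times X$, that is, of dimension $n-1$. So $\pr_X(\Supp\Gamma)$ lies in a divisor of $X$. Let $U$ be the complement of this divisor. The class $[\Gamma]$ vanishes on $Y\times U$, and $\pr_{X*}$, being integration over $Y$, commutes with restriction to $U$. By (\ref{corr}), the image of $\varphi$ vanishes on $U$.

As $N$ is finite-dimensional, it is the sum of finitely many such images. It is supported on the union of the corresponding divisors.
\end{proof}

\section{Cup Product with Big Classes Modulo Coniveau}

We use the same notion of bigness as \cite[Definition 3.1]{Fu12}.

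\begin{defi}[Big classes]\label{big}
A class $\gamma\in H^{2n-2k}(X)$ is \emph{big} if
\begin{equation}\label{bigeq}
m\gamma=[A]^{n-k}+\sum_i m_i[E_i]
\end{equation}
for an ample divisor $A$, finitely many $k$-dimensional subvarieties $E_i\subset X$, and positive integers $m$ and $m_i$.
\end{defi}

The positivity we need is the second Hodge--Riemann bilinear relation \cite[\S6.3.2]{Voi02}, which we recall. Let $C$ be the Weil operator, acting on $H^{p,q}$ by $(\sqrt{-1})^{p-q}$. It preserves real cohomology and commutes with pull-backs. Set $\varepsilon=(-1)^{k(k-1)/2}$. Let $Y$ be a smooth projective variety of dimension $d\geq k$, with an ample class $h$. A class $u\in H^k(Y,\R)$ is \emph{primitive} if $h^{d-k+1}u=0$, and for such a class
\begin{equation}\label{HR}
\varepsilon\int_Y h^{d-k}\,(Cu)\,u\geq0,\qquad\text{with equality only if } u=0.
\end{equation}

\begin{prop}[Surjectivity modulo $M$]\label{surj}
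If $\gamma\in H^{2n-2k}(X)$ is big, then
$$\gamma H^k(X)+M=H^{2n-k}(X).$$
\end{prop}
\begin{proof}
By Poincar\'e duality, it suffices to show that a class $\alpha\in H^k(X)$ is zero if it pairs trivially with both $M$ and $\gamma H^k(X)$.

Let $f:Y\to X$ be a morphism from a smooth projective variety of dimension $d\geq k$, and let $h$ be an ample class on $Y$. The map $\eta\mapsto f_*(h^{d-k+1}\eta)$ from $H^{k-2}(Y)$ to $H^{2n-k}(X)$ is algebraic, so its image lies in $M$. Hence
$$\int_Y (f^*\alpha)\,h^{d-k+1}\eta=\int_X\alpha\, f_*(h^{d-k+1}\eta)=0\qquad\text{for all }\eta\in H^{k-2}(Y).$$
By Poincar\'e duality on $Y$, this says that $f^*\alpha$ is primitive.

Write $m\gamma$ as in (\ref{bigeq}), and let $f_i:Y_i\to E_i\subset X$ be a projective resolution of singularities of $E_i$, so that $f_{i*}1=[E_i]$. Since $\alpha$ pairs trivially with $\gamma H^k(X)$, it pairs trivially with $\gamma\, C\alpha\in\gamma H^k(X,\R)$. Thus
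$$0=\varepsilon\int_X m\gamma\,(C\alpha)\,\alpha
=\varepsilon\int_X[A]^{n-k}\,(C\alpha)\,\alpha+\sum_i m_i\,\varepsilon\int_{Y_i}(Cf_i^*\alpha)\,f_i^*\alpha.$$
By the preceding paragraph, applied to the identity of $X$ with $h=[A]$ and to each $f_i$, the classes $\alpha$ and $f_i^*\alpha$ are primitive. By (\ref{HR}), all the terms on the right are non-negative, so they all vanish. The vanishing of the first one gives $\alpha=0$.
\end{proof}

\section{The Lefschetz Standard Conjecture and the Kernel}

\subsection{The conjecture in degree $k$}

For an ample class $h$ on $X$, cup product with $h^{n-k}$ is an isomorphism $H^k(X)\to H^{2n-k}(X)$, by the hard Lefschetz theorem. Denote its inverse by $\Lambda$.

\begin{conj}[Lefschetz standard conjecture for $X$ in degree $k$; \textit{cf.} \cite{Kle68}]\label{B}
For some ample class $h$, the map $\Lambda:H^{2n-k}(X)\to H^k(X)$ is algebraic.
\end{conj}

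The full Lefschetz standard conjecture, which is the hypothesis of \cite[Theorem 1.2]{Fu12}, asserts this for all $X$ and all $k$.

\subsection{The dimension count}\label{proofmain}

\begin{thm}[= Theorem \ref{main0}]\label{main}
Let $\gamma\in H^{2n-2k}(X)$ be a big class, and let $L$ be the kernel of $\cup\gamma:H^k(X)\to H^{2n-k}(X)$. If Conjecture \ref{B} holds for $X$ and $k$, then there is a closed algebraic subset $Z\subset X$ of codimension $1$ with
$$L\subset\Ker\left(H^k(X)\to H^k(X\setminus Z)\right).$$
\end{thm}
\begin{proof}
By (\ref{bigeq}), $\gamma$ is the class of a cycle with rational coefficients, so $\cup\gamma$ is algebraic. By $(*)$ it induces a map
$$\overline{\gamma}:H^k(X)/N\longrightarrow H^{2n-k}(X)/M,$$
which is surjective by Proposition \ref{surj}.

The isomorphism $\Lambda$ is algebraic by hypothesis, so $(*)$ gives $\Lambda(M)\subset N$. Consequently
$$\dim H^k(X)/N\leq\dim H^k(X)/\Lambda(M)=\dim H^{2n-k}(X)/M.$$
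The surjection $\overline\gamma$ is therefore injective. It follows that $L\subset N$, and Lemma \ref{support} provides $Z$.
\end{proof}

\section{Concluding Remarks}

\begin{rmk}[Unconditional cases]
The Lefschetz standard conjecture holds for curves, surfaces, abelian varieties and flag varieties, and it is inherited by products and by smooth hyperplane sections \cite{Kle68,Kle94}. It also holds for projective varieties deformation equivalent to Hilbert schemes of points on K3 surfaces \cite{CM13}. For all these varieties, Theorem \ref{main} is unconditional in every degree $k$. The corresponding statement in \cite[Remark 5.1]{Fu12} is restricted to $k\leq5$, because the argument there also applies the conjecture to the auxiliary variety.
\end{rmk}

\begin{rmk}[Hard Lefschetz modulo coniveau]
Let $N^cH^j(X)$ be the space of classes supported in codimension at least $c$. It is a standard consequence of Deligne's mixed Hodge theory, not used above, that $N=N^1H^k(X)$ and $M=N^{n-k+1}H^{2n-k}(X)$; see \cite[\S1.1]{Via13}. So we have shown that, for any big class $\gamma$, the map
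$$\cup\gamma:\ H^k(X)/N^1H^k(X)\longrightarrow H^{2n-k}(X)/N^{n-k+1}H^{2n-k}(X)$$
is surjective, and that it is bijective under Conjecture \ref{B}. In the latter case, a class $\alpha\in H^k(X)$ is supported on a divisor if and only if $\gamma\alpha$ is supported in dimension at most $k-1$.
\end{rmk}

\begin{rmk}[Motivated cycles]
Andr\'e's motivated correspondences \cite{And96} are closed under composition, and they include both the algebraic correspondences and $\Lambda$. Replace `algebraic' by `motivated' in Definition \ref{NM} and in $(*)$. Then Proposition \ref{surj} and the dimension count go through unchanged, and no conjecture is needed. Hence $L$ always lies in a finite sum of images of motivated maps $H^{k-2}(Y)\to H^k(X)$. This recovers the statement of \cite[\S5]{Fu12} that $L$ has motivated coniveau at least $1$.
\end{rmk}

\end{document}
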